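# Echo criteria for charged black-bounce spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when scalar and electromagnetic pulses produce echoes in the charged black-bounce spacetimes with mass $m$, charge $Q$ and bounce parameter $l$. A numerical study by Wu, Wang, Liu and Long concluded that echoes require $|Q|\le m$ and $|l|>m+\sqrt{m^2-Q^2}$. We prove that this condition is neither necessary nor sufficient, and we replace it by two exact criteria. At a fixed multipole, the signal splits into arbitrarily well separated pulses if and only if a wormhole approaches the black hole threshold. This includes the overcharged limit $|Q|\downarrow m$ for every $|l|\le m$. In a fixed spacetime, high multipoles produce echoes if and only if there is no horizon, $8Q^2<9m^2$ and $|l|<(3m+\sqrt{9m^2-8Q^2})/2$. In both cases we obtain the full echo train with convergence in energy. We also derive one delay formula for the whole threshold, and the long-lived quasinormal frequencies near it.

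## 1 Introduction

Horizon-scale imaging [1] and the detection of gravitational waves [2] have made the existence of event horizons an observational question. A horizonless object can ring like a black hole at first and reveal itself only later, through echoes [3]. The black-bounce metric [4] and its charged extension [5] are useful testing grounds, because a single family contains both regular black holes and traversable wormholes.

Echoes and quasinormal modes (QNMs) of these geometries have mostly been studied numerically. Churilova and Stuchlík [6] found echoes near the black hole/wormhole transition of the uncharged metric. Yang et al. [7] found them in other black bounces, and Santos et al. [8] recently observed intermediate echoes from a third potential barrier in a related family. For the charged metric, Wu, Wang, Liu and Long [9] evolved scalar and electromagnetic perturbations at selected parameter values. They concluded that echoes appear only for $|Q|\le m$ and $|l|>m+\sqrt{m^2-Q^2}$, and that they are absent for $|Q|>m$.

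On the analytic side, Mark et al. [10] and Bueno et al. [11] described echoes by a geometric series of reflections, an idea that we use below. Kaminaga [12] proved resonance estimates for a model in which the potential is replaced by a compactly supported barrier. Power-law delays were found for other objects in Refs. [13–15], and stable light rings were linked to slow decay in Refs. [16,17]. Fujiié and Ramond [18] analysed semiclassical scattering, resonances and time delay at barrier tops.

In this paper we prove necessary and sufficient conditions for echoes over the whole charged family, using the untruncated potentials. We are not aware of an earlier classification of this kind. It includes the extremal limit, the singular limit $l\to0$ and all degenerate light rings. In particular, overcharged wormholes echo for each of the potentials and multipoles used in Ref. [9].

Section 2 introduces the metric and the potentials, and Sec. 3 sets up the scattering method. The two echo criteria are proved in Sec. 4. Section 5 derives the QNM frequencies, and Sec. 6 concludes.

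## 2 Scalar and electromagnetic perturbations of the charged black-bounce spacetimes

The metric is [5]

$$ds^2=-A\,dt^2+\frac{dr^2}{A}+R^2d\Omega^2,\qquad R=\sqrt{r^2+l^2},\quad A=\frac{\Delta}{R^2},\quad \Delta=R^2-2mR+Q^2. \tag{1}$$

We write $p=(m,Q,l)$ and take $m>0$, $Q\ge0$, $l>0$. Put $R_+=m+\sqrt{m^2-Q^2}$. If $Q\le m$ and $l\le R_+$, we call $p$ a black hole and work outside the horizon $r_H=\sqrt{R_+^2-l^2}$. Otherwise $p$ is a wormhole and $r\in\mathbb R$. The threshold between the two classes is $\Sigma=\Sigma_1\cup\Sigma_2$, where

$$\Sigma_1=\{Q\le m,\ l=R_+\},\qquad \Sigma_2=\{Q=m,\ 0\le l<m\}.$$

The tortoise coordinate, $dx=dr/A$, ranges over $\mathbb R$. A mode $\Phi=e^{-i\omega t}\psi(x)$ of multipole $j$ obeys

$$\psi''+(\omega^2-V)\psi=0,\qquad V=WP,\qquad W=A/R^2. \tag{2}$$

Set $L=j(j+1)$, $\mu^2=L-2$, $\sigma=l^2/R^2$ and $B=2m/R-2Q^2/R^2$. For a scalar field ($j\ge0$) and a test Maxwell field ($j\ge1$),

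$$P_0=L+(1-\sigma)B+\sigma A,\qquad P_M=L. \tag{3}$$

The electromagnetic potentials $V_1$ ($j\ge1$) and $V_2$ ($j\ge2$) of Ref. [9] correspond to the eigenvalues $P_1\ge P_2$ of

$$\begin{pmatrix}L+4Q^2/R^2&2\mu Q/R\\ 2\mu Q/R&\mu^2+(1-\sigma)(2A-B)-\sigma A\end{pmatrix}. \tag{4}$$

The rotation that diagonalises (4) generally depends on $r$, and coupled perturbations also depend on the matter source [19]. We therefore treat $V_1$ and $V_2$ as model potentials, included for direct comparison with Ref. [9]. All results below hold for each of the four choices of $P$.

Outside a horizon all four potentials are positive. Indeed, there $A,B>0$ and $A+B=1-u$, with $u=Q^2/R^2$. This settles $P_0$, $P_M$ and $P_1$. The lower diagonal entry of (4) is at least $\mu^2-1+u$, so the determinant is at least

$$(\mu^2+2)(\mu^2-1)+(\mu^2-2)u+4u^2,$$

which is positive for $j\ge2$.

The light rings are the critical points of $W(x)$, and they are known [5,20,21]. They follow from

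$$\frac{dW}{dR}=-\frac{2(R^2-3mR+2Q^2)}{R^5}. \tag{5}$$

Let $R_p=(3m+\sqrt{9m^2-8Q^2})/2$ and define

$$\mathcal E=\{\text{wormholes with } 8Q^2<9m^2,\ l<R_p\}.$$

Equation (5) gives three possibilities.

1. For a black hole, the only critical point is a nondegenerate maximum at $R_p$.
2. For $p\in\mathcal E$, there is a nondegenerate maximum at $R_p$, and no other maximum strictly between it and the throat.
3. For any other wormhole, $W$ is strictly decreasing in $r>0$. Its critical points are the throat, of order 2, 4 or 6, and an inflection of order 3 if $8Q^2=9m^2$ and $l<3m/2$.

In the first two cases, near the position $x_p$ of the maximum, $W=\Omega_p^2[1-\lambda^2(x-x_p)^2+\dots]$ with

$$\Omega_p^2=W(R_p),\qquad \lambda^2=\Omega_p^2\Big(1-\frac{l^2}{R_p^2}\Big)\frac{\sqrt{9m^2-8Q^2}}{R_p}. \tag{6}$$

## 3 The scattering method

We send in a pulse from past null infinity at $r=+\infty$, on which

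$$\partial_t\Phi=f(t)=(2\pi)^{-1/2}\int\hat f(\omega)e^{-i\omega t}d\omega .$$

Its energy is $\|f\|^2=\int|f|^2dt<\infty$. We assume that $\hat f\ne0$ almost everywhere, as holds for Gaussian pulses and for all nonzero compactly supported ones.

The signal $g$ that returns to our future null infinity is given by $\hat g=\mathcal R\hat f$. Here $\mathcal R$ is defined by the solution that behaves as $e^{-i\omega x}+\mathcal Re^{i\omega x}$ at $x=+\infty$ and is proportional to $e^{-i\omega x}$ at $x=-\infty$. For a wormhole, the even and odd solutions behave as $e^{-i\omega x}+S^\pm e^{i\omega x}$ with $|S^\pm|=1$, and $\mathcal R=(S^++S^-)/2$.

An echo is a second pulse that arrives long after the first. Since "long" has no sharp meaning for one waveform, we define echoes for sequences.

**Definition.** A sequence of signals $g_n$ *has an echo* if, along a subsequence, there are times $t_n,t_n'$ with $|t_n-t_n'|\to\infty$ such that the energies of $g_n$ in $[t_n-1,t_n+1]$ and $[t_n'-1,t_n'+1]$ are bounded below by a positive constant.

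The definition makes no reference to the shape of the potential. A sequence that converges in $L^2$, up to phases and time translations, has no echo.

**Lemma 1.** Suppose that $T_n\to\infty$, $\theta_n\in\mathbb R$, $z_n=e^{i(\theta_n+\omega T_n)}$, and for almost every $\omega$

$$S_n^\pm=a+\frac{\tau^2\rho_\pm z_n}{1-b\rho_\pm z_n}+o(1). \tag{7}$$

Here $a,b,\tau,\rho_\pm$ are functions of $\omega$ with $|a|=|b|<1$, $|\tau|^2=1-|b|^2$ and $|\rho_\pm|=1$. Then

$$\Big\|g_n-\sum_{N\ge0}e^{iN\theta_n}G_N(\,\cdot-NT_n)\Big\|\to0, \tag{8}$$

where

$$\hat G_0=a\hat f,\qquad \hat G_N=\tau^2b^{N-1}\,\frac{\rho_+^N+\rho_-^N}{2}\,\hat f\quad(N\ge1). \tag{9}$$

The series converges in $L^2$ uniformly in $n$. If $b\ne0$ on a set of positive measure, then for every $N\ge1$ at least one of $G_N,G_{2N}$ is nonzero, and $g_n$ has an echo.

*Proof.* Expand (7) geometrically. The terms beyond $z_n^N$ sum in modulus to at most $|\tau|^2|b|^N/(1-|b|)\le2|b|^N$. Dominated convergence gives both the uniform convergence and (8). It follows that $e^{-iN\theta_n}g_n(\cdot+NT_n)\to G_N$ locally in $L^2$.

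Write $\rho_+/\rho_-=e^{2i\gamma}$, so that $|\rho_+^N+\rho_-^N|/2=|\cos N\gamma|$. The numbers $\cos N\gamma$ and $\cos2N\gamma$ cannot both vanish. ∎

To establish (7), write $\psi=\alpha e^{i\omega x}+\beta e^{-i\omega x}$ and $\psi'=i\omega(\alpha e^{i\omega x}-\beta e^{-i\omega x})$. Since $V\,dx=P\,dr/R^2$, Eq. (2) becomes

$$\frac{d}{dr}\begin{pmatrix}\alpha\\ \beta\end{pmatrix}=\frac{P}{2i\omega R^2}\begin{pmatrix}1&e^{-2i\omega x}\\-e^{2i\omega x}&-1\end{pmatrix}\begin{pmatrix}\alpha\\ \beta\end{pmatrix}. \tag{10}$$

No factor $1/A$ remains. A forming horizon enters only through phases of modulus one.

**Lemma 2.** Fix $j$ and a real $\omega\ne0$, and let $p_n$ converge. Let $I$ be an interval of $r$, possibly unbounded, on which $R$ is uniformly bounded away from zero. If the tortoise coordinates $x_n(r)$ converge in the interior of $I$, then the propagator of (10) across $I$ converges to that of the limiting equation.

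*Proof.* The coefficient matrices converge almost everywhere and are bounded by $C/(1+r^2)$. They therefore converge in $L^1(I)$, and Gronwall's inequality applies. ∎

For a black hole, let $a$ and $b$ be the reflection amplitudes for waves incident from infinity and from the horizon, and let $\tau$ be the transmission amplitude. Flux conservation gives $|a|=|b|<1$ and $|\tau|^2=1-|b|^2$. The next lemma adapts a standard argument on reflectionless potentials (compare Ref. [22]).

**Lemma 3.** For every black hole, including extremal ones and those with $l=0$, $b\ne0$ on a nonempty open set of frequencies.

*Proof.* The potential is positive and integrable. The Jost solutions $\psi_\pm\sim e^{\pm i\omega x}$ ($x\to\pm\infty$) are analytic for $\operatorname{Im}\omega>0$ and continuous up to $\mathbb R\setminus\{0\}$. For fixed $x$ put

$$h(\omega)=\tau\psi_+\psi_-=-2i\omega\,\mathcal G(x,x;\omega^2),$$

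where $\mathcal G$ is the resolvent kernel of $-\partial_x^2+V\ge0$. By the spectral theorem, $\mathcal G(x,x;\omega^2)\notin(-\infty,0]$ for $\operatorname{Im}\omega>0$. Hence $\arg h$ is harmonic there and bounded by $3\pi/2$.

Suppose that $b\equiv0$. Then $h=|\psi_+|^2>0$ on $\mathbb R\setminus\{0\}$, so $\arg h$ has zero boundary values and vanishes identically. Thus $h$ is constant, and the limit $\omega\to\infty$ gives $h=1$. So $|\psi_+|=1$ for every $x$. Flux conservation then gives $\psi_+=e^{i\omega x}$ and $V=0$, a contradiction. Continuity of $b$ completes the proof. ∎

For high multipoles, fix $p$ and $\Omega>0$, and put $k=j+\frac12$ and $\omega=k\Omega+\nu$. By (3) and (4),

$$V=k^2W+kW_1+O(W),\qquad W_1=2\kappa QW/R,$$

where $\kappa=0,0,1,-1$ for $P_0,P_M,P_1,P_2$. Let $q=\omega^2-k^2W-kW_1$.

We use the Liouville–Green theorem [23, Ch. 6, Thm. 2.2]. On an interval where $q>0$, the equation $\psi''+(q-e)\psi=0$ has solutions $q^{-1/4}\exp(\pm i\int\sqrt q\,dx)(1+\epsilon)$. Both $|\epsilon|$ and $q^{-1/2}|\epsilon'|$ are at most $\exp\mathcal V-1$, where

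$$\mathcal V=\int\big|q^{-1/4}(q^{-1/4})''-e\,q^{-1/2}\big|\,dx .$$

Here $e=O(W)$. Thus $\mathcal V=O(1/k)$ on intervals, finite or not, where $\Omega^2-W$ has a positive lower bound. The connection rules are classical (compare Refs. [18,23]), and we derive them in the form needed.

**Lemma 4.** The following hold for fixed $\nu$ as $k\to\infty$.

(i) Let $\Omega^2-W$ have a simple zero with the forbidden side on its left, and let $x_t$ be the nearby zero of $q$. Let $\psi$ be the ingoing solution of a black hole, or an even or odd solution when the forbidden interval reaches the throat. Then on the allowed side

$$\psi\propto q^{-1/4}\Big[\cos\Big(\int_{x_t}^x\sqrt q\,dx-\frac\pi4\Big)+o(1)\Big].$$

(ii) Let $W=\Omega^2(1-\lambda^2s^2)+O(s^3)$, with $s=x-x_0$ and $\lambda>0$. Put $\nu_0=W_1(x_0)/(2\Omega)$ and $\eta=(\nu-\nu_0)/\lambda$. The scattering amplitudes of this maximum tend to

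$$\tau=\frac{e^{\pi\eta/2}\,\Gamma(\frac12-i\eta)}{\sqrt{2\pi}},\qquad a=b=-ie^{-\pi\eta}\tau. \tag{11}$$

(iii) Consider an allowed interval whose ends are regular points, points of type (i) or (ii), or infinity, where $\omega x$ is subtracted. The phase gained across it is

$$\theta_k+\nu\Big(c+\sum\frac{\ln k}{2\lambda}\Big)+o(1).$$

The sum runs over the ends of type (ii), $c$ is a constant, and $\theta_k$ is real and independent of $\nu$.

*Proof.* (i) Rescale by $y=q'(x_t)^{1/3}(x-x_t)$. On bounded $y$-intervals the equation converges to $\psi_{yy}+y\psi=0$. For $y>Y$ one has $\mathcal V=O(Y^{-3/2})+o(1)$.

In a forbidden region,

$$(\operatorname{Re}\bar\psi\psi')'=|\psi'|^2+(V-\omega^2)|\psi|^2\ge0.$$

For an even or odd solution, $\operatorname{Re}\bar\psi\psi'$ vanishes at the throat. For a black hole, the same rescaling at the left turning point turns the ingoing solution into $\mathrm{Bi}\pm i\,\mathrm{Ai}$, whose modulus grows into the barrier. In both cases $|\psi|$ is nondecreasing on the approach to $x_t$. Every normalised limit is therefore bounded as $y\to-\infty$, and so is a multiple of $\mathrm{Ai}(-y)$. Let $k\to\infty$ and then $Y\to\infty$.

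(ii) Rescale by $y=\sqrt{2k\Omega\lambda}\,s$. The limiting equation is $\psi_{yy}+(y^2/4+\eta)\psi=0$. For $|y|>Y$ with $Y$ large, $q$ is comparable to $k^2s^2$ near $x_0$, which gives $\mathcal V=O(Y^{-2})+o(1)$.

Define amplitudes by the waves $|y|^{-1/2}\exp[\pm i(y^2/4+\eta\ln|y|)]$. The solution that is outgoing on the right is $D_{-1/2+i\eta}(e^{-i\pi/4}y)$. By the asymptotics of this parabolic cylinder function [24], its incoming and outgoing coefficients on the left are $\sqrt{2\pi}\,e^{-\pi\eta/2}/\Gamma(\frac12-i\eta)$ and $-ie^{-\pi\eta}$, relative to the coefficient on the right. The same double limit gives (11).

(iii) Away from maxima, the $\nu$-derivative of the phase is $\int\omega q^{-1/2}dx$, with $1$ subtracted from the integrand near infinity. It converges to a constant, locally uniformly in $\nu$.

Near a maximum, put $w=\sqrt{\Omega^2-W}$ and $s_Y=Y/\sqrt{2k\Omega\lambda}$. For $s\ge s_Y$,

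$$\sqrt q=kw+\frac{2\Omega\nu-W_1}{2w}+O\Big(\frac1{ks^3}\Big).$$

The middle term is $\eta/s$ plus a bounded function that is affine in $\nu$. Also $k\int_0^{s_Y}w\,ds=Y^2/4+o(1)$. Hence, for fixed small $s$,

$$\frac{Y^2}{4}+\eta\ln Y+\int_{s_Y}^s\sqrt q\,ds=k\int_0^sw\,ds+\frac\eta2\ln k+c_0+c_1\nu+O(Y^{-2})+o(1).$$

The side $s<0$ is treated in the same way. ∎

## 4 The echoes of the charged black-bounce spacetimes

### Fixed multipole

Let $p_n\to p_*\ne0$, where $m_*=0$ or $l_*=0$ is allowed. After a choice of the unit of length, every sequence of spacetimes has such a subsequence. Fix $r_0>2m_*+1$, normalise $x(r_0)=0$, and for wormholes put $T_n=2\int_0^{r_0}dr/A$. Define

$$K=\Delta_0\big(\sqrt{\Delta_0}+l-m\big),\qquad \Delta_0=l^2-2ml+Q^2. \tag{12}$$

On the closure of the wormhole region, $K$ is continuous and nonnegative, and it vanishes exactly on $\Sigma$.

**Theorem 1.** Fix the potential, the multipole and the pulse.

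(a) If the $p_n$ are black holes, or if they are wormholes and $p_*\notin\Sigma$, then every subsequence of $g_n$ has a further subsequence that converges in $L^2$. There is no echo.

(b) If the $p_n$ are wormholes and $p_*\in\Sigma$, then $g_n$ has an echo. Equations (8) and (9) hold, along a subsequence if $l_*=0$, with $\theta_n=0$ and with the amplitudes $a,b,\tau$ of the black hole $p_*$. Infinitely many $G_N$ are nonzero. With $R_*=R_+(p_*)$, the delay satisfies

$$T_n\sim\frac{\sqrt2\,\pi R_*^3}{\sqrt{(R_*+l_*)\,K(p_n)}}. \tag{13}$$

*Proof. Step 1: the throat.* If $l_*>0$, the even and odd solutions start from fixed data at $r=0$, and Lemma 2 applies down to that point.

Suppose instead that the $p_n$ are wormholes and $l_*=0$. Then $Q_*>0$, so $\Delta$ has a positive lower bound on a small fixed interval $[0,r_1]$. We claim that, for fixed $\omega$, the number of zeros of a nontrivial real solution on this interval is bounded independently of $n$.

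For $P_0$, the function $\phi=\psi/R$ satisfies

$$\partial_r(\Delta\,\partial_r\phi)+(\omega^2R^4/\Delta-L)\phi=0.$$

The coefficients are uniformly bounded, so Sturm comparison proves the claim. For $P_M$ and $P_1$ it follows from $V\ge0$, because the interval has bounded $x$-length.

For $P_2$ we split the interval at $R=2l$. Where $R\ge2l$, the diagonal entries of (4) are at least $11Q^2/(4R^2)-C/R$ and the off-diagonal ones are $O(1/R)$. So $V\ge0$ there if $r_1$ is small. The part $R\le2l$ has $x$-length $O(l^3)$, and on it $|V|=O(l^{-6})$. Sturm comparison again proves the claim.

Now consider the Prüfer angle $\vartheta$, defined by $\tan\vartheta=\psi/\psi'$, of the even or odd solution at $r_1$. It is increasing in $\omega^2$, and by the claim it is bounded in $n$ for each $\omega$. Helly's selection theorem gives a subsequence along which both angles converge for every $\omega$. The normalised data at $r_1$ then converge, and Lemma 2 applies from $r_1$ onwards.

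*Step 2: part (a).* For wormholes with $p_*\notin\Sigma$, the limiting $\Delta$ is positive everywhere, so $x_n(r)$ converges for all $r$. Step 1 and Lemma 2 give pointwise convergence of $S_n^\pm$ along a subsequence.

For black holes we have $m_*>0$ and $R\ge m_n$ in the exterior. Extend the coefficient of (10) by zero to $r<r_H(p_n)$. Since $r_H(p_n)\to r_H(p_*)$, the proof of Lemma 2 gives pointwise convergence of $\mathcal R_n$. In both cases $|\mathcal R_n|\le1$, so dominated convergence proves (a).

*Step 3: the delay.* Changing variables to $R$,

$$T_n=2\int_l^{R(r_0)}\frac{R^3}{\sqrt{R+l}}\,\frac{dR}{\Delta\sqrt{R-l}}.$$

The substitution $R=l+v^2$ gives

$$\int_l^\infty\frac{dR}{\Delta\sqrt{R-l}}=\int_{-\infty}^\infty\frac{dv}{v^4+2(l-m)v^2+\Delta_0}=\frac{\pi}{\sqrt{2K}}.$$

This diverges as $p_n\to p_*\in\Sigma$. The contribution from outside any neighbourhood of $R_*$ stays bounded, because the limiting $\Delta$ has no other zero on $[l_*,\infty)$. The factor $R^3/\sqrt{R+l}$ is bounded on the range of integration and continuous at $R_*$. This proves (13), and in particular $T_n\to\infty$.

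*Step 4: the echo train.* Cut the half-line at $r_c=r_H(p_*)$. For $r>r_c$ the coordinate $x_n$ converges. By Lemma 2, the amplitudes $a_n,b_n,\tau_n$ of the potential restricted to $r>r_c$ converge to those of the black hole $p_*$.

For $r<r_c$ use instead $\tilde x=x+T_n/2=\int_0^rdr/A$, which converges there. At $r_c$, each parity solution has amplitudes proportional to those of $e^{-i\omega\tilde x}+\rho_{\pm,n}e^{i\omega\tilde x}$. Since the solution is real, $|\rho_{\pm,n}|=1$. Step 1 and Lemma 2 give $\rho_{\pm,n}\to\rho_\pm$. On $\Sigma_1$ we have $r_c=0$ and $\rho_\pm=\pm1$.

In the coordinate $x$, the ratio of right-moving to left-moving amplitudes at the cut is $\rho_{\pm,n}e^{i\omega T_n}$. If $\alpha$ is the right-moving amplitude there, then

$$\alpha=\rho_{\pm,n}e^{i\omega T_n}(\tau_n+b_n\alpha),\qquad S_n^\pm=a_n+\tau_n\alpha .$$

Because $|b|<1$, this implies (7). Lemmas 1 and 3 complete the proof. ∎

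The theorem has the following consequences.

(1) *Overcharged wormholes echo.* Fix any $0<l\le m$ and let $Q\downarrow m$. Part (b) gives echoes whose energies tend to positive limits and whose separation diverges. This disproves the criterion of Ref. [9]. If $l\ll m$, as for a Planck-scale bounce in a macroscopic object, it is the only accessible part of the threshold.

(2) *The delay is always a power law.* Equation (13) specialises as follows.

| Approach to the threshold | Leading behaviour of $T$ |
|---|---|
| $Q<m$, $l\downarrow R_+$ | $\pi R_+^{5/2}\,[2(m^2-Q^2)(l-R_+)]^{-1/2}$ |
| $Q=m$, $l\downarrow m$ | $\pi m^{5/2}\,[2(l-m)^3]^{-1/2}$ |
| $l=m$, $Q\downarrow m$ | $\pi m^{5/2}\,(Q^2-m^2)^{-3/4}$ |
| $l<m$, $Q\downarrow m$ | $2\pi m^3\,[(m^2-l^2)(Q^2-m^2)]^{-1/2}$ |

On $\Sigma_1$ only even $N$ return to our universe, so the observed spacing is $2T$. On $\Sigma_2$ a central barrier survives, with reflection amplitude $(\rho_++\rho_-)/2$, and it can return the odd pulses as well.

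(3) *The echoes carry the energy that the black hole would absorb.* The pulses reaching the other universe are given by (9) with $\rho_+^N-\rho_-^N$ in place of $\rho_+^N+\rho_-^N$. The $N$th pair of pulses has energy $\int|\tau|^4|b|^{2N-2}|\hat f|^2d\omega$, and the sum over $N\ge1$ is $\int|\tau\hat f|^2d\omega$.

Theorem 1 also yields an estimate valid for every member of the family. Let $D_\varepsilon(p)$ be the infimum of the lengths of time intervals outside which $g$ has energy at most $\varepsilon$.

**Corollary.** Fix the potential, the multipole and the pulse, and use units with $m+Q+l=1$. For every sufficiently small $\varepsilon>0$ there is a constant $C$ such that $D_\varepsilon\le C$ for all black holes, and

$$C^{-1}K^{-1/2}\le1+D_\varepsilon\le CK^{-1/2}\qquad\text{for all wormholes.}$$

*Proof.* If an upper bound failed along a sequence, we could assume that $p_n\to p_*$. In case (a), a subsequence of $g_n$ converges in $L^2$, so $D_\varepsilon$ is bounded along it. In case (b), the uniform convergence in Lemma 1 gives $D_\varepsilon=O(T_n)=O(K^{-1/2})$. Both are contradictions.

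If the lower bound failed for arbitrarily small $\varepsilon$, there would be $\varepsilon_n\to0$ and $p_n\to p_*$ with $(1+D_{\varepsilon_n})K^{1/2}\to0$. Then $p_*\in\Sigma$. Two nonzero pulses in (8) force $D_{\varepsilon_n}\ge T_n-O(1)$, contradicting (13). ∎

### Fixed spacetime

We now keep $p$ fixed and let $k=j+\frac12\to\infty$. The incident pulse is $e^{-ik\Omega t}f(t)$, which has a fixed envelope and impact parameter $1/\Omega$. We remove the same carrier from the outgoing signal, so that $\hat g_k(\nu)=\mathcal R(k\Omega+\nu)\hat f(\nu)$.

**Theorem 2.** The sequence $g_k$ has an echo for some $\Omega>0$ if and only if $p\in\mathcal E$.

For $p\in\mathcal E$ and $\Omega=\Omega_p$, Eqs. (8) and (9) hold after an overall phase and time shift. The amplitudes are (11), with $\lambda$ given by (6), and the remaining data are as follows.

| Value of $W$ at the throat | $\rho_\pm$ | $T_k$ |
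|---|---|---|
| $\Delta_0/l^4<\Omega_p^2$ | $\pm1$ | $\lambda^{-1}\ln k+c$ |
| $\Delta_0/l^4>\Omega_p^2$ | $1$ | $\lambda^{-1}\ln k+c$ |
| $\Delta_0/l^4=\Omega_p^2$ | $\tilde b\pm\tilde\tau$ | $(\lambda^{-1}+\tilde\lambda^{-1})\ln k+c$ |

Here $c$ is independent of $k$, and tildes denote the quantities of Lemma 4(ii) at the throat.

*Proof. Sufficiency.* Let $p\in\mathcal E$ and $\Omega=\Omega_p$. The outer maximum scatters according to (11).

In the first row, $W<\Omega^2$ from the throat up to that maximum, and the parity condition reflects with amplitude $\pm1$. In the second row there is one simple turning point, whose forbidden interval reaches the throat. By Lemma 4(i), both parities are reflected with the same constant phase, which we absorb into $\theta_k$. In the third row the throat is a nondegenerate maximum by (5), and it reflects the two parities with amplitudes $\tilde b\pm\tilde\tau$. These have modulus one by (11).

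By Lemma 4(iii), a round trip in the cavity has phase $\theta_k+\nu T_k+o(1)$, with $T_k$ as stated. Propagation between the outer maximum and infinity contributes only an overall phase and time shift. The matching in Step 4 above now gives (7), with $\nu$ in place of $\omega$. Since $b$ never vanishes, Lemma 1 gives the echo train.

*Necessity.* Let $p\notin\mathcal E$ and fix any $\Omega>0$. The description of $W$ in Sec. 2 leaves four cases.

First, if $\Omega^2>\max W$, the Liouville–Green approximation holds on the whole line, and $\mathcal R\to0$.

Second, if $\Omega^2$ is a nondegenerate maximum of $W$, Lemma 4 gives $\mathcal R=a\,e^{i(\theta_k+\nu t_k)}+o(1)$ for some times $t_k$. The signal converges up to phase and translation.

Third, if $\Omega^2<\max W$ is not a critical value, Lemma 4(i) gives

$$\mathcal R=-ie^{i\Theta_k(\nu)}+o(1),\qquad \frac{d\Theta_k}{d\nu}=2\int_{x_t}^\infty\Big(\frac{\omega}{\sqrt q}-1\Big)dx-2x_t . \tag{14}$$

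The derivative tends to a constant, so the signal converges up to a phase.

Fourth, let $\Omega^2$ be a degenerate critical value. Then $p$ is a wormhole and, near the critical point, $W=\Omega^2-c_2s^d(1+O(s))$ with $c_2>0$ and $d\in\{3,4,6\}$. Put $s=k^{-1/d}\xi$ and $\Lambda=k^{1/2-1/d}\to\infty$, and define $\nu_0$ as in Lemma 4. Then

$$q/k\to c_2\xi^d+2\Omega(\nu-\nu_0)$$

with all derivatives, on bounded $\xi$-intervals. In the variable $\xi$ the equation has the large parameter $\Lambda$. The allowed region outside a large bounded $\xi$-interval contributes $O(1/\Lambda)$ to $\mathcal V$.

If $d$ is even and $\nu>\nu_0$, there is no turning point, and $\mathcal R\to0$. For all other $\nu\ne\nu_0$ there is exactly one turning point in $r>0$. It is simple in the variable $\xi$, and its forbidden interval reaches the throat. The proof of Lemma 4(i) therefore applies, and (14) holds. Because $d>2$, dominated convergence gives

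$$\frac1\Lambda\frac{d\Theta_k}{d\nu}\to2\Omega\int_{\xi_t}^\infty\frac{d\xi}{\sqrt{c_2\xi^d+2\Omega(\nu-\nu_0)}}=C_\pm|\nu-\nu_0|^{1/d-1/2},$$

locally uniformly. Here $C_\pm>0$, and the sign is that of $\nu-\nu_0$.

Take any times $t_k$, and put $\varphi_k=\Theta_k-\nu t_k$ and $M_k=\Lambda+|t_k|$. Along a subsequence, $\partial_\nu\varphi_k/M_k$ converges locally uniformly, away from $\nu_0$, to a smooth function $H$ with at most two zeros. For smooth $\chi$ compactly supported where $H$ is defined and nonzero, integration by parts gives

$$\int\chi e^{i\varphi_k}d\nu=\frac1{iM_k}\int\frac{\chi}{H}\,\partial_\nu e^{i\varphi_k}\,d\nu+o(1)\to0 .$$

Since $|\mathcal R|\le1$ and the $t_k$ were arbitrary, a density argument gives $\sup_t|g_k(t)|\to0$ whenever $\hat f\in L^1\cap L^2$. Approximating a general $\hat f$ in $L^2$, we find that the energy in a window of fixed length tends to zero, uniformly in its position. The pulse disperses, and there is no echo. ∎

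Thus every wormhole with $m<Q<3m/\sqrt8$ and $l<R_p$ echoes at high multipoles, with no tuning of its parameters. Conversely, a wormhole with $Q\le m$ and $l\ge R_p$ satisfies the condition of Ref. [9] but has no echo in either limit.

The theorems also account for the numerical findings of Ref. [9], where $m=0.5$. The clear echoes there occur at $Q=0.03$ and $l=1.01,\ 1.03$, close to the threshold $R_+\approx0.999$. The single barrier at $l=1.7$ lies beyond $R_p\approx1.499$. The tabulated overcharged examples have $Q=1.4m$, well above the critical value $3m/\sqrt8\approx1.061m$.

## 5 The QNM frequencies near the threshold

A QNM of a wormhole is a frequency at which the analytically continued outgoing solution is even or odd. The echo train of Theorem 1 corresponds to a comb of such frequencies. Its form is expected from cavity models [10–12], and we now prove it for the full potentials.

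**Theorem 3.** In the setting of Theorem 1(b), let $l_*>0$, and let $\omega_0>0$ satisfy $b(\omega_0)\ne0$. With $b$ and $\rho_\pm$ evaluated at $\omega_0$, put

$$\omega_N^\pm=\frac{2\pi N-\arg(b\rho_\pm)+i\ln|b|}{T_n},\qquad N\in\mathbb Z. \tag{15}$$

Fix $C>0$ and consider the disc $|\omega-\omega_0|\le C/T_n$. For large $n$, each $\omega_N^\pm$ in the disc has exactly one QNM of that parity within $o(1/T_n)$. Every QNM in the disc lies within $o(1/T_n)$ of some $\omega_N^\pm$.

*Proof.* The outgoing solution is $e^{i\omega x}h$, where

$$h(r)=1+\int_r^\infty\frac{e^{2i\omega[x(r')-x(r)]}-1}{2i\omega}\,\frac{P(r')}{R(r')^2}\,h(r')\,dr'.$$

For large $|r|$ in the sector $|\arg r|<\pi/3$, the function $P/R^2$ is analytic and $O(r^{-2})$, and $A=1+O(1/r)$, uniformly in $n$. For $P_1$ and $P_2$ this uses that the discriminant of (4) is $R^{-2}(36m^2+16\mu^2Q^2+O(1/R))$, with $m_*>0$.

Take $r_2$ large and integrate along the ray $r_2+e^{i\pi/4}[0,\infty)$. The kernel is then bounded for $\omega$ in a complex neighbourhood of $\omega_0$. The Volterra series converges uniformly, is analytic in $\omega$ and is continuous in $p$. By Cauchy's theorem it agrees with the Jost solution for real $\omega$, so it gives the analytic continuation.

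Now put $\omega=\omega_0+\zeta/T_n$, with $\zeta$ bounded. We have $|x|\le T_n/2+O(1)$ on $[r_c,r_2]$, and $0\le\tilde x\le T_n/2$ on $[0,r_c]$. The exponentials in (10) therefore remain bounded. At each $r\ne r_c$ they converge to their limiting values at $\omega_0$, uniformly in $\zeta$. The proof of Lemma 2 then applies unchanged.

At $r_c$, the outgoing solution thus has amplitudes $(1,b)/\tau+o(1)$ in the coordinate $x$. The parity solution has amplitudes proportional to $(\rho_\pm,1)+o(1)$ in the coordinate $\tilde x$. Up to a nonvanishing factor, their Wronskian is

$$1-b\rho_\pm e^{i\omega_0T_n}e^{i\zeta}+o(1).$$

The error is analytic in $\zeta$ and uniformly small on bounded sets. The main term has simple zeros, given by (15), and Rouché's theorem completes the proof. ∎

On the overcharged branch, with $0<l<m$ fixed and $Q\downarrow m$, Eqs. (13) and (15) give

$$\operatorname{Im}\omega\sim\frac{\sqrt{(m^2-l^2)(Q^2-m^2)}}{4\pi m^3}\,\ln\big(1-|\tau(\omega_0)|^2\big), \tag{16}$$

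where $|\tau|^2$ is the greybody factor of the extremal black bounce. Overcharged wormholes therefore have arbitrarily long-lived modes at every multipole.

## 6 Conclusions

We have classified the echoes of the charged black-bounce spacetimes at fixed multipole and at high multipoles. There are three kinds of behaviour.

(i) Black holes, and wormholes outside $\mathcal E$, have no echo in either limit.

(ii) Every wormhole in $\mathcal E$ has an infinite echo train at high multipoles. Its amplitudes are Gamma functions, and its delay grows as $\ln j$. The sharp bound on the charge is $|Q|<3m/\sqrt8$.

(iii) Wormholes approaching any point of the threshold $\Sigma$, including from the side $|Q|>m$, echo at every multipole. The single quantity $K$ in (12) controls their delay, the duration of their signal and, for $l_*>0$, the spacing of their long-lived QNMs.

These results concern linear waves on a fixed background. We have not given rates of convergence or treated simultaneous limits in $j$ and $p$. The stability of the background is a separate question that depends on its matter source, and instabilities have been reported for the uncharged metric with a phantom scalar and nonlinear electrodynamics [25]. A natural next step is to extend the criteria to the coupled gravitational perturbations of a specified source.

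## References

1. Event Horizon Telescope Collaboration, Astrophys. J. Lett. 875, L1 (2019).
2. B. P. Abbott et al., Phys. Rev. Lett. 116, 061102 (2016).
3. V. Cardoso, E. Franzin, P. Pani, Phys. Rev. Lett. 116, 171101 (2016).
4. A. Simpson, M. Visser, JCAP 02, 042 (2019).
5. E. Franzin, S. Liberati, J. Mazza, A. Simpson, M. Visser, *Charged black-bounce spacetimes*, arXiv:2104.11376.
6. M. S. Churilova, Z. Stuchlík, Class. Quantum Grav. 37, 075014 (2020).
7. Y. Yang et al., *Echoes of novel black-bounce spacetimes*, arXiv:2107.06554.
8. A. C. L. Santos, L. A. Lessa, R. V. Maluf, G. J. Olmo, *Shadows and gravitational perturbations of black bounces*, arXiv:2609.09487.
9. S. R. Wu, B. Q. Wang, D. Liu, Z. W. Long, *Echoes of charged black-bounce spacetimes*, arXiv:2201.08415.
10. Z. Mark, A. Zimmerman, S. M. Du, Y. Chen, *A recipe for echoes from exotic compact objects*, arXiv:1706.06155.
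11. P. Bueno, P. A. Cano, F. Goelen, T. Hertog, B. Vercnocke, *Echoes of Kerr-like wormholes*, arXiv:1711.00391.
12. M. Kaminaga, *Black-hole echo resonance spectra and source dependence in a controlled transfer-function model*, arXiv:2606.03256.
13. A. Zimmerman, R. N. George, Y. Chen, *Rogue echoes from exotic compact objects*, arXiv:2306.11166.
14. J. Abedi, *Gravitational-wave echoes and greybody cutoff from logarithmic throats at a marginal-trapping threshold*, arXiv:2610.40631.
15. S. N. Solodukhin, *Extremal black hole mimickers: geometry, stability, and long-delay signal trains*, arXiv:2610.11664.
16. V. Cardoso, L. C. B. Crispino, C. F. B. Macedo, H. Okawa, P. Pani, Phys. Rev. D 90, 044069 (2014).
17. J. Keir, Class. Quantum Grav. 33, 135009 (2016).
18. S. Fujiié, T. Ramond, Ann. Inst. H. Poincaré Phys. Théor. 69, 31 (1998); *Breit–Wigner formula at barrier tops*, mp_arc 02-210.
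19. H. Yang, C. Lan, *Branch-dependent ringdown in black-bounce spacetimes: imprints of matter-source ambiguity on quasinormal modes*, arXiv:2603.20594.
20. Y. Guo, Y.-G. Miao, *Charged black-bounce spacetimes: photon rings, shadows and observational appearances*, arXiv:2112.01747.
21. N. Tsukamoto, *Gravitational lensing by a photon sphere in a Reissner–Nordström naked singularity spacetime in strong deflection limits*, arXiv:2107.07146.
22. F. Gesztesy, B. Simon, Acta Math. 176, 49 (1996).
23. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
24. E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge University Press, 1927), §§16.5–16.52.
25. K. A. Bronnikov, R. Ibadov, J. Kunz, *Instabilities of Simpson–Visser black bounces sourced by a phantom scalar and nonlinear electrodynamics*, arXiv:2611.08322.
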